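\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{slashed}
\usepackage[a4paper, hmargin=3.0cm, tmargin=3.2cm, bmargin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\Fred}{\operatorname{Fred}}
\newcommand{\bott}{\operatorname{bott}}
\newcommand{\susp}{\operatorname{susp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vol}{\mathrm{vol}}
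\newcommand{\inddiffH}{\operatorname{inddiff}_H}
\newcommand{\inddiffGL}{\operatorname{inddiff}_{GL}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\spinor}{\slashed{S}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\norm}[1]{\| #1 \|}

\title{A rotation proof that the two index differences agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitchin and Gromov--Lawson each attached a class in real $K$-theory to a pair of positive scalar curvature metrics on a closed spin manifold. Ebert proved that the two classes coincide, also in families over finite CW complexes. We give a short proof by writing down a homotopy between the two families of Fredholm operators. It rotates the coordinate of the cylinder into the parameter of the Bott map. The argument proves the spectral-flow-index theorem for families of real Clifford-linear operators over any parameter space, and it uses neither Bott periodicity nor the Kasparov product.
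\end{abstract}

\maketitle

\section{Introduction}

\subsection{The index differences of Hitchin and of Gromov--Lawson}

Let $M$ be a closed spin manifold of dimension $d$, and let $\Riem^+(M)$ be the space of its metrics of positive scalar curvature. The Dirac operator $\Dir_g$ of a metric $g$ determines a point of $\Fred^{d,0}(H)$, the space of odd, self-adjoint, $\Cl^{d,0}$-linear Fredholm operators on the Hilbert space $H$ of spinors. This point is an invertible operator if $g\in\Riem^+(M)$.

Join two metrics $g_{-1},g_1\in\Riem^+(M)$ by a segment $g_t$ of metrics. Hitchin \cite{Hit} considers the path $t\mapsto\Dir_{g_t}$, whose ends are invertible. Gromov and Lawson \cite{GL} consider a single operator, the Dirac operator of $dt^2+g_t$, which acts on the Hilbert space $\cH$ of spinors on $\bR\times M$. The results are two maps
\begin{align*}
\inddiffH&:\Riem^+(M)\times\Riem^+(M)\to\Omega\Fred^{d,0}(H),\\
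\inddiffGL&:\Riem^+(M)\times\Riem^+(M)\to\Fred^{d+1,0}(\cH),
\end{align*}
which are compared by means of the Bott map $\bott:\Fred^{d+1,0}(\cH)\to\Omega\Fred^{d,0}(\cH)$.

\begin{MainThm}\label{thm:psc}
There are an isometric embedding $H\subset\cH$ of graded $\Cl^{d,0}$-modules and a fixed involution $S\in\Fred^{d,0}(H^\perp)$ such that the maps
\[
\bott\circ\inddiffGL,\quad \inddiffH\oplus S:\ \Riem^+(M)\times\Riem^+(M)\to\Omega\Fred^{d,0}(\cH)
\]
are homotopic. Over the diagonal, the homotopy consists of invertible operators.
\end{MainThm}

The invertible summand $S$ only serves to put both maps on the same Hilbert space, and it does not change the $K$-theory class. The homotopy classes compared in Ebert's main theorem are by definition those that classify the two $K$-theory classes \cite[\S 3.4]{Eb}. So his theorem, including its relative part, follows by composing our homotopy with a map from a finite CW pair. Theorem \ref{thm:psc} also removes the restriction to finite complexes, as he expected to be possible. The comparison is an ingredient of the detection results for $\pi_*(\Riem^+(M))$ in \cite{BERW}.

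\subsection{Spectral flow and index}

Behind Theorem \ref{thm:psc} is a statement about a path $A(t)$ of self-adjoint operators which is constant and invertible for $t\geq1$ and for $t\leq-1$. The Bott map sends the associated operator on the line to the path
\[
s\longmapsto\begin{pmatrix}A(t)&-\partial_t-s\\ \partial_t-s&-A(t)\end{pmatrix}.
\]
Apply the quarter turn $(t,s)\mapsto(s,-t)$ to the coefficients and leave $\partial_t$ alone. The outcome is
\[
s\longmapsto\begin{pmatrix}A(s)&-\partial_t+t\\ \partial_t+t&-A(s)\end{pmatrix}.
\]
Now the variables separate. The operator $\partial_t+t$ has a one-dimensional kernel and no cokernel, so this path is the sum of $s\mapsto A(s)$ and an invertible one. What has to be shown is that the turn can be made through Fredholm operators which are invertible for $s=\pm1$. We make it along two straight segments, chosen so that invertibility always follows from an exact anticommutation relation.

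Several other proofs of spectral-flow-index theorems are known. Atiyah, Patodi and Singer \cite[\S 7]{APS} treated closed paths of elliptic operators. Robbin and Salamon \cite{RS} treated a single abstract path by characterizing the spectral flow axiomatically, and Bourne, Carey, Lesch and Rennie \cite{BCLR} carried that method over to $KO$-theory. For families, Ebert \cite{Eb} shows that paths of pseudo-differential operators with Dirac symbol form a model for $K$-theory. He then uses a deformation of symbols, Morita equivalences, Bott periodicity and the $KO^0$-module structure to reduce to one example. A further line of work describes the spectral flow and the index by the Kasparov product with the class of $-i\partial_t$; see Wahl \cite{Wahl}, Kaad and Lesch \cite{KL} and van den Dungen \cite{vdD1,vdD2}. Buggisch \cite{Bug} used Kasparov theory to extend Ebert's theorem to twisted Dirac operators. Recently Bourne, Carey, van den Dungen and Rennie \cite{BCDR} proved a version for real Hilbert $C^*$-modules, in the framework of Kasparov's and Van Daele's theories. These last results allow $C^*$-algebra coefficients, which we do not consider.

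Our proof needs no classification of paths, no products and no computation of a $K$-group. Its ingredients are old. Exchanging two variables by a rotation is Atiyah's trick from his proof of Bott periodicity \cite{At}. The kernel that we split off is the zero mode of Jackiw and Rebbi \cite{JR}. Fukaya et al.\ \cite{FFMOYY} use the same splitting, with a variable mass term on a cylinder, to compute Atiyah--Patodi--Singer indices. Our contribution is to perform the rotation directly on the operators, which we have not seen done for this problem.

\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes conventions, which agree with those of \cite{Eb}, signs included. Section \ref{sec:analysis} establishes the basic properties of operators on the line, states the general result (Theorem \ref{thm:main}), and derives from it both the family index theorem of \cite{Eb} and Theorem \ref{thm:psc}. Section \ref{sec:proof} constructs the homotopy. Apart from standard functional analysis and standard facts on elliptic operators and spinors on closed manifolds, we quote only Lemma \ref{lem:riesz}. That continuity statement is already needed to define the two maps.

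\section{Preliminaries on Clifford modules and Fredholm operators}\label{sec:prelim}

\subsection{Conventions}\label{sec:conventions}

Hilbert spaces are real and separable; we complexify them when we use resolvents. Put $\bI=[-1,1]$, and let $\tau:\bR\to\bI$ be the retraction $\tau(t)=\max(-1,\min(1,t))$.

A \emph{$\Cl^{p,q}$-Hilbert space} is a Hilbert space $H$ with pairwise anticommuting orthogonal operators $\iota,e_1,\dots,e_p,\epsilon_1,\dots,\epsilon_q$ such that $\iota^2=\epsilon_j^2=1$ and $e_i^2=-1$. An operator is \emph{odd} if it anticommutes with $\iota$, and \emph{Clifford-linear} if it commutes with all $e_i$ and $\epsilon_j$. The bounded, self-adjoint, odd, Clifford-linear Fredholm operators form a space $\Fred^{p,q}(H)$, with the norm topology. We write $\Omega\Fred^{p,q}(H)$ for the space of paths $\bI\to\Fred^{p,q}(H)$ with invertible ends. (For $p-q\equiv-1 \bmod 4$, one usually discards two components of $\Fred^{p,q}(H)$, as in \cite{AS}. This plays no role here, since a homotopy cannot leave a component.)

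On a $\Cl^{p+1,q}$-Hilbert space, call the first generator $e_0$ and put $J=e_0\iota$. This is an odd self-adjoint involution which commutes with the remaining generators and anticommutes with every $F\in\Fred^{p+1,q}$. Hence $(F+sJ)^2=F^2+s^2$, and we can define the \emph{Bott map}
\[
\bott:\Fred^{p+1,q}\to\Omega\Fred^{p,q},\qquad \bott(F)(s)=F+sJ .
\]

To state results in the language of \cite[\S 2.4]{Eb}, let $X$ be paracompact and $Y\subset X$ closed. The group $F^{p,q}(X,Y)$, a model for $KO^{q-p}(X,Y)$, consists of the odd, self-adjoint, Clifford-linear Fredholm families on $\Cl^{p,q}$-Hilbert bundles over $X$ that are invertible over $Y$. They are taken modulo isomorphism, homotopy and addition of invertible families. One sets
\[
\Omega F^{p,q}(X,Y)=F^{p,q}(\bI\times X,\ \partial\bI\times X\cup\bI\times Y).
\]
A Fredholm family is required to have a parametrix. Our families $F$ will be norm continuous in local trivializations, and then this is automatic. Indeed, locally the essential spectrum avoids some $[-\delta,\delta]$. If $k$ is a continuous function with $k(r)=1/r$ for $|r|\geq\delta$, then $k(F)$ is a local parametrix, and these can be glued by a partition of unity.

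\subsection{Segments and bounded transforms}

The first lemma is the elementary case of a criterion of Connes and Skandalis \cite{CS}, which is also used in \cite{Eb}.

\begin{lemma}\label{lem:segment}
Let $P_0,P_1$ be bounded and self-adjoint, with $P_0P_1+P_1P_0\geq0$. If both are Fredholm, or both are invertible, then so is $P_r=(1-r)P_0+rP_1$ for all $r\in[0,1]$.
\end{lemma}

\begin{proof}
We have $\norm{P_rf}^2\geq(1-r)^2\norm{P_0f}^2+r^2\norm{P_1f}^2$. A self-adjoint operator is invertible if and only if it is bounded below, and it is Fredholm if and only if it is bounded below on a closed subspace of finite codimension.
\end{proof}

Let $W$ be a Hilbert space which is densely and continuously embedded in $H$. Denote by $\SA(W,H)$ the space of bounded operators $W\to H$ which are self-adjoint as operators in $H$ with domain $W$. It is topologized by the operator norm $\norm{\cdot}_{W\to H}$. By the open mapping theorem, the graph norm of each $T\in\SA(W,H)$ is equivalent to the norm of $W$. The \emph{bounded transform} $\bt(T)=T(1+T^2)^{-1/2}$ is Fredholm, invertible, odd or Clifford-linear whenever $T$ is.

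\begin{lemma}[Lesch {\cite[Proposition 2.2]{Le}}]\label{lem:riesz}
The map $\bt$ is continuous from $\SA(W,H)$ to the bounded operators on $H$ with the norm topology.
\end{lemma}

\section{Analytical setting}\label{sec:analysis}

\subsection{Operators on the line}

From now on, the inclusion $W\to H$ is assumed to be compact. We write $W^1$ for the Sobolev space of order one and put
\[
\cH=L^2(\bR;H\oplus H),\qquad \cW=L^2(\bR;W\oplus W)\cap W^1(\bR;H\oplus H).
\]

\begin{lemma}\label{lem:rellich}
The restriction map $\cW\to L^2([-2,2];H\oplus H)$ is compact.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be orthogonal projections of finite rank in $H$ which converge strongly to $1$. Since $W\to H$ is compact, $\norm{1-\Pi_n}_{W\to H}\to0$. So the restriction map is the norm limit of its composites with the $\Pi_n$, and these are compact by Rellich's theorem on an interval.
\end{proof}

The matrices
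\[
\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=-\gamma\sigma=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}
\]
act on $\cH$ and anticommute pairwise. Parts (1) and (3) of the next result are of a well-known kind (compare \cite{RS,vdD1}), and we prove them by the usual methods. Part (2) is what makes the rotation work.

\begin{proposition}\label{prop:line}
Let $B:\bR\to\SA(W,H)$ and $v:\bR\to\bR$ be continuous, with $B=B\circ\tau$ and $v=v\circ\tau$. Consider
\[
T=\gamma\partial_t+\sigma B(t)+v(t)J:\ \cW\to\cH .
\]
\begin{enumerate}
\item $T$ is self-adjoint with domain $\cW$.
\item $T$ is invertible if $v$ is a nonzero constant. It is also invertible if $B$ is constant and invertible.
\item $T$ is Fredholm if, at each of the two points $t=\pm1$, either $v(t)\neq0$ or $B(t)$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
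Suppose first that $B$ is constant. It has compact resolvent, so $H$ has an orthonormal basis of eigenvectors, with eigenvalues $a_k$. Correspondingly, $\cH$ is a sum of copies of $L^2(\bR;\bR^2)$. On the $k$th copy, $T$ acts as $a_k\sigma+(\gamma\partial_t+vJ)$, which is self-adjoint on $W^1(\bR;\bR^2)$. As $\sigma$ anticommutes with $\gamma\partial_t+vJ$, we get
\begin{equation}\label{eq:pythagoras}
\norm{Tf}^2=\norm{Bf}^2+\norm{(\gamma\partial_t+vJ)f}^2\qquad(B\text{ constant})
\end{equation}
on each copy, and hence on their sum. This identity shows that the domain of the self-adjoint direct sum is exactly $\cW$.

(1) We may drop the bounded symmetric term $vJ$. Since $T$ is symmetric, it suffices to show that $T-i\mu$ is onto for all real $\mu$ with $|\mu|$ large. By compactness of $\bI$, there is $c>0$ with $\norm{w}_W\leq c\norm{(B(t)+i)w}$ for all $t$ and $w$. Choose finitely many points $t_j$ and smooth real functions $\chi_j$ with bounded derivatives such that
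\[
\sum_j\chi_j^2=1,\qquad \norm{B(t)-B(t_j)}_{W\to H}\leq\frac1{2c}\quad\text{whenever }\chi_j(t)\neq0 .
\]
For $|\mu|\geq1$, let $G_j=(\gamma\partial_t+\sigma B(t_j)-i\mu)^{-1}:\cH\to\cW$. Its norm as an operator on $\cH$ is at most $1/|\mu|$. By \eqref{eq:pythagoras}, its norm as an operator into $L^2(\bR;W\oplus W)$ is at most $c$. Now
\[
(T-i\mu)\sum_j\chi_jG_j\chi_jf=f+\sum_j\chi_j\sigma\bigl(B-B(t_j)\bigr)G_j\chi_jf+\sum_j\gamma\chi_j'G_j\chi_jf .
\]
By the pointwise Cauchy--Schwarz inequality, the first sum on the right has squared norm at most $\sum_j\frac14\norm{\chi_jf}^2=\frac14\norm{f}^2$. The second has norm $O(1/|\mu|)\norm{f}$. For large $|\mu|$, the right hand side is therefore an invertible operator applied to $f$.

(2) If $v$ is constant, then $\norm{Tf}^2=\norm{(\gamma\partial_t+\sigma B)f}^2+v^2\norm{f}^2$, because $J$ anticommutes with $\gamma\partial_t+\sigma B$. If $B$ is constant, use \eqref{eq:pythagoras}. In both cases the self-adjoint operator $T$ is bounded below.

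(3) The operators $T_\pm=\gamma\partial_t+\sigma B(\pm1)+v(\pm1)J$ are invertible by (2). If $T$ is not Fredholm, Weyl's criterion gives an orthonormal sequence $f_n$ with $Tf_n\to0$. It is bounded in $\cW$ and tends weakly to zero in $\cH$, so it tends to zero in $L^2$ over $[-2,2]$ by Lemma \ref{lem:rellich}. Let $\psi_\pm$ be smooth, supported in $\{\pm t\geq1\}$ and equal to $1$ on $\{\pm t\geq2\}$. Then
\[
T_\pm(\psi_\pm f_n)=\psi_\pm Tf_n+\gamma\psi_\pm'f_n\to0 .
\]
Hence $\psi_\pm f_n\to0$, and so $f_n\to0$, a contradiction.
\end{proof}

The operator $T\in\SA(\cW,\cH)$ depends continuously on $(B,v)$ with respect to uniform convergence on $\bI$. By Lemma \ref{lem:riesz}, so does $\bt(T)$. As $\bI$ is compact, $\bt(T)$ is thus norm continuous in any parameter $z$ for which $B$ and $v$ are jointly continuous in $(z,t)$.

\subsection{Statement of the spectral-flow-index theorem for families}

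\begin{assumption}\label{ass}
Let $X$ be any topological space and $Y\subset X$. Let $H$ be a $\Cl^{p,q}$-Hilbert space whose grading and generators preserve $W$. Let $A:X\times\bR\to\SA(W,H)$, $(x,t)\mapsto A_x(t)$, be a continuous family of odd Clifford-linear operators. We require that $A_x=A_x\circ\tau$ and that $A_x(\pm1)$ is invertible for all $x\in X$, and that $A_y$ is constant for $y\in Y$.
\end{assumption}

We make $\cH$ into a $\Cl^{p+1,q}$-Hilbert space. The grading is $\sigma\iota$, the new generator is $e_0=-\gamma\iota$, and the old generators act diagonally. The involution $e_0\sigma\iota$ that enters the Bott map is then the matrix $J$ above. The \emph{suspension} of $A_x$ is
\[
D_x=\gamma\partial_t+\sigma A_x(t)=\begin{pmatrix}A_x(t)&-\partial_t\\ \partial_t&-A_x(t)\end{pmatrix}.
\]
It anticommutes with $\sigma\iota$ and commutes with all generators. By Proposition \ref{prop:line}, $x\mapsto\bt(D_x)$ is a map $X\to\Fred^{p+1,q}(\cH)$ with invertible values on $Y$.

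Next, consider on $L^2(\bR;\bR^2)$ the self-adjoint operator
\[
Q=\gamma\partial_t-\tau(t)J=\begin{pmatrix}0&-\partial_t+\tau\\ \partial_t+\tau&0\end{pmatrix}.
\]
The solutions of $(\pm\partial_t+\tau)f=0$ are the multiples of $\exp(\mp\int_0^t\tau)$, which is square integrable only for the upper sign. So $\ker Q$ is spanned by a unit vector of the form $(\varphi,0)$. We let $Q$ act on $\cH=L^2(\bR;\bR^2)\otimes H$, where it is odd and $\Cl^{p,q}$-linear. We identify $H$ with its kernel there by the isometry $w\mapsto(\varphi w,0)$, which respects the gradings and the $\Cl^{p,q}$-actions. On $H^\perp$, the operator $S=\sign(Q)$ is an odd, self-adjoint, $\Cl^{p,q}$-linear involution.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the two maps $X\to\Omega\Fred^{p,q}(\cH)$ given by
\[
x\mapsto\bott(\bt(D_x))\qquad\text{and}\qquad x\mapsto\bigl(s\mapsto\bt(A_x(s))\oplus S\bigr)
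\]
are homotopic, through invertible operators over $Y$. The homotopy is natural: at $x$ it depends only on the path $A_x$, and it is compatible with isomorphisms of $\Cl^{p,q}$-Hilbert spaces that respect the domains $W$.
\end{theorem}

The proof is in Section \ref{sec:proof}. Naturality allows us to pass to bundles, and so to the setting of \cite[\S 3.3]{Eb}. Let $X$ be paracompact, $Y\subset X$ closed and $M$ a closed manifold. Suppose we are given
\begin{itemize}
\item a $\Cl^{p,q}$-Hilbert bundle $E\to X\times\bR\times M$ of finite rank, with a metric connection $\nabla$ along $\bR\times M$ for which the grading and the generators are parallel;
\item Riemannian metrics $g_{x,t}$ on $M$;
\item symmetric, odd, Clifford-linear, elliptic pseudo-differential operators $A_x(t)$ of order one on $E|_{\{(x,t)\}\times M}$.
\end{itemize}
These data are to be smooth along $\bR\times M$ and continuous in $x$ in the sense of \cite{ASIV}. They are to be independent of $t$ for $t\geq1$, for $t\leq-1$ and for $x\in Y$, with $A_x(t)$ invertible in these cases.

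Let $\Lambda(E,A)\in\Omega F^{p,q}(X,Y)$ be the class of $\bt(A_x(s))$. Let $\susp(E,A)\in F^{p+1,q}(X,Y)$ be the class of $\bt(\gamma\nabla_t+\sigma A_x(t))$. Here $\nabla_t=\nabla_{\partial_t}+\frac12\partial_t\log\vol_{g_{x,t}}$ is the skew-adjoint part of $\nabla_{\partial_t}$; the second term makes the suspension symmetric when the volume density varies.

\begin{corollary}\label{cor:bundles}
$\bott(\susp(E,A))=\Lambda(E,A)$ in $\Omega F^{p,q}(X,Y)$.
\end{corollary}

\begin{proof}
Parallel transport along $\bR$ identifies $E$ with $\bR\times V$ for a bundle $V\to X\times M$. Fix a metric $g_*$ on $M$ and multiply sections by $(\vol_{g_{x,t}}/\vol_{g_*})^{1/2}$. After these isometries, all $A_x(t)$ with the same $x$ act in one Hilbert space $H_x=L^2(M,g_*;V_x)$, and $\nabla_t$ becomes $\partial_t$. By ellipticity, they are self-adjoint on the compactly embedded domain $W^1(M;V_x)$. Locally in $X$, the bundle $V$ is pulled back from $M$, and there Assumption \ref{ass} holds. By naturality, the local homotopies of Theorem \ref{thm:main} agree on overlaps. They form a homotopy of Fredholm families on the bundle with fibres $L^2(\bR;H_x\oplus H_x)$. The invertible summand $S$ represents zero.
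\end{proof}

Both forms of the index theorem in \cite[\S 3.3]{Eb} are special cases of this corollary. There $(X,Y)$ is a finite CW pair and $A_x(t)$ has the symbol of a Dirac operator.

\subsection{Application to the index difference}

Let $M^d$ be closed and spin. For a metric $g$, let $\spinor_g$ be the $\Cl^{d,0}$-linear spinor bundle, with Clifford multiplication $c$ and Dirac operator $\Dir_g$ \cite[\S II.7]{LM}. Fix a metric $g_*$ and put $H=L^2(M;\spinor_{g_*})$ and $W=W^1(M;\spinor_{g_*})$.

We identify spinors for different metrics as in \cite{BG}. There is a unique automorphism $\beta$ of $TM$, symmetric and positive for $g_*$, with $g(\beta\,\cdot,\beta\,\cdot)=g_*$. It identifies the orthonormal frame bundles, and this identification lifts to the spinor bundles. Together with the factor $(\vol_g/\vol_{g_*})^{1/2}$, it gives an isomorphism of $\Cl^{d,0}$-Hilbert spaces $U_g:L^2(M;\spinor_g)\to H$. The coefficients of the elliptic operator $U_g\Dir_gU_g^{-1}$ depend continuously on $g$, and hence so does this operator as a point of $\SA(W,H)$.

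Let $X=\Riem^+(M)\times\Riem^+(M)$, and let $Y$ be the diagonal. Choose a smooth function $a:\bR\to[0,1]$ with $a=1$ on $(-\infty,-1]$ and $a=0$ on $[1,\infty)$. For $x=(g_{-1},g_1)$, put
\[
g_t=a(t)g_{-1}+(1-a(t))g_1,\qquad A_x(t)=U_{g_t}\Dir_{g_t}U_{g_t}^{-1}.
\]
The formula $\Dir_g^2=\nabla^*\nabla+\frac14\mathrm{scal}_g$ shows that $A_x(\pm1)$ is invertible, so Assumption \ref{ass} holds. Hitchin's map is
\[
\inddiffH(x)=\bigl(s\mapsto\bt(A_x(s))\bigr).
\]

The spinor bundle of $(\bR\times M,dt^2+g_t)$ is $\spinor_{g_t}\oplus\spinor_{g_t}$, with the $\Cl^{d+1,0}$-structure described after Assumption \ref{ass}. The vector $\partial_t$ acts by $\gamma$, and $\xi\in TM$ acts by $\sigma c(\xi)$. (As in \cite[\S 3.4]{Eb}, this fixes the convention for the spin structure of the cylinder.) The maps $U_{g_t}$ identify its $L^2$-sections with $\cH$ and its $W^1$-sections with $\cW$. They turn the Dirac operator of the cylinder into an operator with the same principal symbol as $D_x$. It therefore equals $D_x+R_x$ for a symmetric, odd, Clifford-linear bundle endomorphism $R_x$, which depends continuously on $x$. This endomorphism vanishes where the metric is a product, in particular for $|t|\geq1$ and for $x\in Y$. The map of Gromov and Lawson is
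\[
\inddiffGL(x)=\bt(D_x+R_x).
\]

\begin{proof}[Proof of Theorem \ref{thm:psc}]
The operator $R_x$ is bounded on $\cH$, and it is compact as a map $\cW\to\cH$ by Lemma \ref{lem:rellich}. So $D_x+rR_x$ is self-adjoint on $\cW$ and Fredholm for $r\in[0,1]$. By Lemma \ref{lem:riesz}, $\bt(D_x+rR_x)$ is a homotopy between $x\mapsto\bt(D_x)$ and $\inddiffGL$, and it is constant over $Y$. Compose it with $\bott$ and apply Theorem \ref{thm:main}.
\end{proof}

\section{Proof of the spectral-flow-index theorem}\label{sec:proof}

\subsection{A quarter turn in two segments}

Let $(t,s)\mapsto(u_\lambda(t,s),v_\lambda(t,s))$, for $\lambda\in[0,2]$, be the path of linear maps of $\bR^2$ that runs along the two straight segments
\[
(t,s)\ \rightsquigarrow\ (t+2s,\,s)\ \rightsquigarrow\ (s,\,-t).
\]

\begin{lemma}\label{lem:turn}
For every $\lambda\in[0,2]$, the following hold.
\begin{enumerate}
\item If $|t|=1$ and $v_\lambda(t,s)=0$, then $|u_\lambda(t,s)|\geq1$.
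\item If $|s|=1$, then $v_\lambda(t,s)=s$ for all $t\in\bI$, or $s\,u_\lambda(t,s)\geq1$ for all $t\in\bI$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the first segment, $(u,v)=(t+2\lambda s,s)$, and both claims are clear. On the second, put $r=\lambda-1\in[0,1]$, so that
\[
u=(1-r)t+(2-r)s,\qquad v=(1-r)s-rt .
\]
If $|t|=1$ and $v=0$, then $(1-r)st=r$. Hence $r<1$ and $st\geq r$, which gives $tu=(1-r)+(2-r)st\geq1$. If $|s|=1$ and $t\in\bI$, then $su\geq-(1-r)+(2-r)=1$.
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We deform maps $X\times\bI\to\Fred^{p,q}(\cH)$ in three steps. Throughout, the operators must remain invertible on
\[
Z=\{(x,s):\ x\in Y\text{ or }|s|=1\}.
\]

\emph{Step 1: moving $sJ$ inside the bounded transform.}
Write $D=D_x$, and put $P_0=\bt(D)+sJ$ and $P_1=\bt(D+sJ)$. Since $J$ anticommutes with $D$, we have $P_0^2=\bt(D)^2+s^2$ and $(D+sJ)^2=D^2+s^2$. So $P_0$ and $P_1$ are Fredholm, and they are invertible on $Z$. Moreover,
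\[
P_0P_1+P_1P_0=2\bigl(D^2(1+D^2)^{-1/2}+s^2\bigr)(1+s^2+D^2)^{-1/2}\geq0 .
\]
By Lemma \ref{lem:segment}, the segment from $P_0$ to $P_1$ is a homotopy of the required kind.

\emph{Step 2: the rotation.}
For $\lambda\in[0,2]$, define
\begin{equation}\label{eq:homotopy}
T_{x,s,\lambda}=\gamma\partial_t+\sigma A_x\bigl(u_\lambda(\tau(t),s)\bigr)+v_\lambda(\tau(t),s)\,J .
\end{equation}
These operators are odd and $\Cl^{p,q}$-linear, and they have the form studied in Proposition \ref{prop:line}. Thus they are self-adjoint on $\cW$, and $\bt(T_{x,s,\lambda})$ is norm continuous in $(x,s,\lambda)$.

Since $A_x(u)$ is invertible for $|u|\geq1$, Lemma \ref{lem:turn}(1) and Proposition \ref{prop:line}(3) show that $T_{x,s,\lambda}$ is Fredholm. If $|s|=1$, then by Lemma \ref{lem:turn}(2) either the coefficient of $J$ is the constant $s$, or the coefficient of $\sigma$ is the constant invertible operator $A_x(s)$. If $x\in Y$, the coefficient of $\sigma$ is again constant and invertible. So $T_{x,s,\lambda}$ is invertible on $Z$, by Proposition \ref{prop:line}(2). The two ends of this homotopy are
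\[
T_{x,s,0}=D_x+sJ,\qquad T_{x,s,2}=\sigma A_x(s)+Q .
\]

\emph{Step 3: separation of variables.}
Fix $(x,s)$ and decompose $\cH$ by an eigenbasis of $A_x(s)$, with eigenvalues $a_k$. Then $T_{x,s,2}$ is the direct sum of the operators $a_k\sigma+Q$ on $L^2(\bR;\bR^2)$, and $(\varphi,0)$ is an eigenvector of $a_k\sigma+Q$ with eigenvalue $a_k$. With respect to the fixed splitting $\cH=H\oplus H^\perp$, we therefore have
\[
T_{x,s,2}=A_x(s)\oplus T'_{x,s}.
\]
The operator $T'_{x,s}$ is self-adjoint and Fredholm. It is injective by \eqref{eq:pythagoras}, because $Q$ is injective on $H^\perp$. Hence it is invertible for all $(x,s)$.

It remains to make this invertible summand constant. The involution $S$ commutes with $Q$ and anticommutes with $\sigma$. On the $k$th summand of $H^\perp$, we have $\bt(T'_{x,s})=(a_k\sigma+Q)(1+a_k^2+Q^2)^{-1/2}$, and so
\[
\bt(T'_{x,s})\,S+S\,\bt(T'_{x,s})=2|Q|(1+a_k^2+Q^2)^{-1/2}\geq0 .
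\]
By Lemma \ref{lem:segment}, the segment from $\bt(T'_{x,s})$ to $S$ consists of invertible operators. It deforms $\bt(T_{x,s,2})$ into $\bt(A_x(s))\oplus S$.

The two segments and formula \eqref{eq:homotopy} are built from the path $A_x$ and from fixed operators on $L^2(\bR;\bR^2)$, with no further choices. This proves naturality.
\end{proof}

\end{document}
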